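# A short proof that rhombic substitution tilings with $2n$-fold symmetry exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kari and Rissanen proved that for every $n$ there is a quasiperiodic rhombic substitution tiling with $2n$-fold rotational symmetry. We give a short, self-contained proof. We draw a grid of straight lines with integer normals on each tile and take its dual. One convexity condition, which holds by continuity, shows that the dual rhombi fill the enlarged tile and include a symmetric star. The proof needs no tileability criterion, no analysis of boundary words and no distinction between odd and even $n$.

## 1. The theorem and earlier work

Fix $n\ge 2$ and identify the plane with $\mathbb C$. Let $\zeta=e^{i\pi/n}$, and let $U$ be the set of the $2n$ powers of $\zeta$. A *tile* is a rhombus
$$R=p+[0,1]a+[0,1]b,\qquad p\in\mathbb C,\quad a,b\in U,\quad b\ne\pm a .$$
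Up to translation and rotation there are $\lfloor n/2\rfloor$ tiles, and they carry no markings. A *tiling* is an edge-to-edge tiling of the plane by tiles. A *patch* is a finite subset of a tiling.

A *substitution* with factor $\lambda>1$ assigns to each tile $R$ a patch $\sigma(R)$ with the same area as $\lambda R$, subject to two conditions:

- $\sigma(wR+z)=w\,\sigma(R)+\lambda z$ for $w\in U$ and $z\in\mathbb C$;
- for every tiling $\mathcal T$, the patches $\sigma(R)$ with $R\in\mathcal T$ partition a tiling $\sigma(\mathcal T)$.

A *substitution tiling* is a tiling each of whose patches occurs in some $\sigma^k(R)$. A tiling is *quasiperiodic* (uniformly recurrent) if each of its patches has a translate within bounded distance of every point.

**Theorem.** *For every $n\ge2$ there are a substitution $\sigma$ and a tiling $\mathcal T=\sigma(\mathcal T)$ with the following properties.*

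1. *$\mathcal T$ is a quasiperiodic substitution tiling with $2n$-fold rotational symmetry.*
2. *Every $\sigma(R)$ contains a translate of every tile. In particular, $\sigma$ is primitive.*
3. *$\sigma(R)$ comes from a dissection of $\lambda R$ into tiles and half-tiles, and this dissection has all the symmetries of $\lambda R$. All sides of all enlarged tiles carry the same palindromic sequence of unit edges and bisected tiles.*

Part 1 is Theorem 1 of Kari and Rissanen [7]; the case $n=1$ follows from $n=2$. Parts 2 and 3 are further properties of their substitutions that ours share.

**Earlier work.** Harriss [3] found rhombic substitutions for all $n$, but the symmetric seed of his tilings does not recur. Maloney [10] found examples by computer, including one with elevenfold symmetry. I know of two proofs for all $n$.

- Kari and Rissanen [7] prescribe the boundaries of the enlarged tiles, separately for odd and even $n$. They then show that the interiors can be tiled, using the criterion of Kannan–Soroker [4] and Kenyon [8]. Checking the criterion takes a rewriting system and nine cases, several of which split further.
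- Kari and Lutfalla treat odd $n$ in [5] and even $n$ in [6]. They also prescribe boundaries and verify Kenyon's criterion. Their tilings have the additional property of being *discrete planes* (see Section 5).

**What is new.** The contribution is the proof, which occupies Sections 2–4. Formula (3) below produces the boundary and the interior of an enlarged tile together, so no tileability problem arises. The only outside fact used is that a counterclockwise convex polygon has winding number $1$ about its interior points and $0$ about its exterior points. In Section 5, a short additional argument recovers the existence theorem of [5, 6] as well.

Our substitutions differ from those of [7]. We do not try to make $\lambda$ small: the explicit choice in Section 5 gives order $n^5$, against order $n^2$ in [7].

**Borrowed ideas.** Dualizing a grid by a sum of ceiling functions is due to de Bruijn [1]. Grids whose normals differ from the edge vectors appear in the generalized grid method [2], and rational normals are familiar from periodic approximants of quasicrystals. Symmetric grids without triple points are studied in [9] and used as an auxiliary tool in [5]. The symmetric seed and the convention for sharing bisected tiles come from [7].

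## 2. The construction

Write $\langle u,v\rangle$ and $\det(u,v)$ for the scalar product and determinant of two plane vectors. Let $[t]$ be the **even** integer nearest to $t$, with ties broken towards $0$, so that $[-t]=-[t]$. For an integer $N\ge2$ put
$$m(u,a)=[\,N\langle u,a\rangle\,]\qquad(u,a\in U).$$
Call $(a,b)\in U^2$ a *frame* if $\det(a,b)>0$. Given a frame, put
$$q_u=\big(m(u,a),\,m(u,b)\big)\in 2\mathbb Z^2 .$$
Note that $q_{-u}=-q_u$.

**Choice of $N$.** As $N\to\infty$, the point $q_u/N$ tends to $(\langle u,a\rangle,\langle u,b\rangle)$. This is the image of $u$ under a linear map of determinant $\det(a,b)>0$. A nondegenerate triangle keeps its orientation under small perturbations, and there are finitely many frames and triples in $U$. So we can fix $N$ large enough that every frame satisfies:

> **(C)** If $u,v,w\in U$ are distinct and in counterclockwise order, then $q_uq_vq_w$ is a nondegenerate counterclockwise triangle.

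In other words, the $q_u$ are, in order, the vertices of a strictly convex $2n$-gon. Taking $w=-u$ in (C) gives
$$\det(u,v)>0\ \Longrightarrow\ \det(q_u,q_v)>0. \tag{1}$$

**Choice of an offset.** For $v\ne\pm u$, let $y_{uv}\in\mathbb R^2$ be the solution of $q_u\cdot y=q_v\cdot y=1$, which exists by (1). Fix an **irrational** $\theta\in(0,\frac12)$ so small that, for all frames, all the points $\theta y_{uv}$ lie in $(-\frac12,\frac12)^2$.

**The factor.** Put $\lambda=\sum_{u\in U}m(u,1)\,u$. Since $m(\bar u,1)=m(u,1)$, we have $\lambda=\sum_u m(u,1)\operatorname{Re}u$. Every term of this sum is nonnegative, and the terms $u=\pm1$ show that $\lambda\ge4$. Since $m(au,a)=m(u,1)$,
$$\sum_{u\in U}m(u,a)\,u=\lambda a\qquad(a\in U). \tag{2}$$

**The grid of a tile.** Let $R=p+[0,1]a+[0,1]b$, where $(a,b)$ is a frame. Give the point $p+sa+tb$ the coordinates $x=(s,t)$. These coordinates preserve orientation and make $R$ the unit square. For $u\in U$, the grid lines with *label* $u$, or *$u$-lines*, are given by
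$$q_u\cdot x\in\theta+\mathbb Z .$$
Define
$$\boxed{\ \Phi(x)=\lambda p+\sum_{u\in U}\lceil q_u\cdot x-\theta\rceil\,u\ } \tag{3}$$
The function $\Phi$ is constant on each open cell of the grid. Its values will be the vertices of the new tiles.

If $c=(s,t)\in\frac12\mathbb Z^2$, then every $q_u\cdot c$ is an integer, so (2) gives
$$\Phi(c+y)=\lambda(p+sa+tb)+\sum_{u\in U}\lceil q_u\cdot y-\theta\rceil\,u. \tag{4}$$
We record three properties.

**(P1)** No grid line passes through a corner of $R$, the midpoint of a side, or the centre. By (4) with $y=0$, $\Phi$ sends these points to the corresponding points of $\lambda R$.

**(P2)** The labelled grid and $\Phi$ depend only on $R$. Indeed, by (4) the base point $p$ may be moved to any corner. Also, the linear function $sa+tb\mapsto s\,m(u,a)+t\,m(u,b)$ is unchanged if $a$ and $b$ are swapped or either is negated. Moreover, the labelled points and the values of $\Phi$ on a side depend only on that side, because $b$ disappears from the formulas when $t=0$.

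**(P3)** Translating $R$ by $z$ translates the values of $\Phi$ by $\lambda z$. The construction also commutes with every rotation or reflection $g$ that preserves $U$, because $m(gu,ga)=m(u,a)$.

## 3. The dual rhombi fill the enlarged tile

**Lemma 1.** *A point lies on grid lines of at most two labels, and two such labels are never opposite.*

*Proof.* A point on both a $u$-line and a $(-u)$-line would give $2\theta\in\mathbb Z$. Suppose that $x$ lies on lines with three distinct labels $u,v,w$. Any three vectors of $\mathbb Z^2$ satisfy a nontrivial integer relation, say $\alpha q_u+\beta q_v+\gamma q_w=0$. Taking the scalar product with $x$ gives $(\alpha+\beta+\gamma)\theta\in\mathbb Z$, so $\alpha+\beta+\gamma=0$. Then $q_u,q_v,q_w$ are collinear, contrary to (C). ∎

A *crossing* is a point $x\in R$ that lies on two grid lines. Name their labels $u,v$ so that $\det(u,v)>0$, and define the *dual tile*
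$$T_x=\Phi(x)+[0,1]u+[0,1]v .$$
Let $y$ run counterclockwise around a small circle about $0$. By (1), the signs of $(q_u\cdot y,\ q_v\cdot y)$ run cyclically through $(-,-),(+,-),(+,+),(-,+)$. Hence $\Phi(x+y)$ runs through
$$\Phi(x),\quad \Phi(x)+u,\quad \Phi(x)+u+v,\quad \Phi(x)+v. \tag{5}$$
These are the vertices of $T_x$ in **counterclockwise** order.

When $\Phi$ jumps along a path, we record the jump as the directed segment from the old value to the new one. The jumps along the counterclockwise boundary of $R$ are called *steps*.

**Lemma 2.** *The steps subdivide the counterclockwise boundary of $\lambda R$. The step at a crossing $x\in\partial R$ is a diagonal of $T_x$. Every other step has length $1$.*

*Proof.* By (P2) it suffices to treat the side $t=0$. Let $u^*$ be the mirror image of $u$ in the line $\mathbb Ra$. Since $m(u^*,a)=m(u,a)$, a point of this side that lies on a $u$-line also lies on a $u^*$-line. By Lemma 1, it therefore has either a single label $u=\pm a$, or exactly two labels $u$ and $u^*$.

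At such a point $s\,m(u,a)\notin\mathbb Z$, so $m(u,a)\ne0$. Let $\varepsilon$ be the sign of $m(u,a)$, which is also the sign of $\langle u,a\rangle$. As $s$ increases, $\Phi$ jumps by $\varepsilon u=a$ if there is one label. If there are two, it jumps along a diagonal of $T_x$, by
$$\varepsilon(u+u^*)=2|\langle u,a\rangle|\,a .$$
So every jump is a positive multiple of $a$. By (P1), the jumps lead from $\lambda p$ to $\lambda(p+a)$. ∎

To each crossing $x$ we attach a *piece* $P_x$. If $x$ is interior to $R$, let $P_x=T_x$. If $x\in\partial R$, a small half-circle about $x$ inside $R$ meets each of the two grid lines once. Along it, $\Phi$ takes three consecutive values from (5). Let $P_x$ be the triangle they span. It is one of the two halves into which the step at $x$ cuts $T_x$.

**Lemma 3.** *The pieces have disjoint interiors, and their union is $\lambda R$. Every step is a side of a piece. Every other side of a piece is also a side of a second piece.*

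*Proof.* Call a point a *node* if it is a crossing or a point where a grid line meets $\partial R$. The nodes cut the grid lines in $R$ into finitely many segments. Around each node take a small disc $D$, and traverse the boundary of $D\cap R$ counterclockwise. Form the formal sum of the jumps of $\Phi$ along all these loops, counting the reverse of a directed segment as its negative.

The loop around a crossing $x$ contributes the counterclockwise boundary $\partial P_x$, by (5). The loop around any other node crosses one line twice, in opposite directions, and contributes $0$.

On the other hand, each grid segment is crossed in opposite directions by the circular arcs at its two ends. Since $\Phi$ is constant along either side of the segment, these two jumps cancel. Only the jumps along $\partial R$ remain. Therefore
$$\sum_x\partial P_x=\text{the sum of the steps}. \tag{6}$$

Take winding numbers in (6) about a point that lies on none of these directed segments. The left side gives the number of pieces containing the point. By Lemma 2, the right side gives $1$ if the point lies in $\lambda R$ and $0$ otherwise. This proves the first assertion.

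The steps do not overlap, so nothing cancels on the right of (6). Hence each step occurs on the left, and every other side on the left cancels against a side of another piece. ∎

**The substitution.** Direct the sides of $R$ counterclockwise and put
$$\sigma(R)=\{\,T_x:\ x\text{ is a crossing in the interior of }R\text{ or on the first half of a side}\,\}.$$
We check that this is a substitution. The rule $\sigma(wR+z)=w\sigma(R)+\lambda z$ follows from (P3).

Given a tiling, enlarge it by $\lambda$ and dissect each enlarged tile as in Lemma 3. Suppose $R$ and $R'$ share a side. By (P2), they determine the same steps on the enlarged side, up to direction, and the same tile $T_x$ at each crossing $x$ on the shared side. The two triangles attached to $x$ lie on opposite sides of its step, so they are the two halves of $T_x$.

Glue all such pairs of triangles. The plane is then covered by tiles without overlap. By Lemma 3, every side of a tile is a full side of another tile, so the result is edge-to-edge. The tiles $R$ and $R'$ traverse their common side in opposite directions, and its midpoint is not a crossing. So each glued tile belongs to exactly one of $\sigma(R)$ and $\sigma(R')$. Thus the sets $\sigma(R)$ partition the new tiling. Every tile belongs to a periodic tiling, so every $\sigma(R)$ is a patch.

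A translation and a rotation from $U$ carry any directed side to any other, including its own reverse. By (P2) and (P3), all enlarged sides therefore carry the same palindromic sequence of unit edges and bisected tiles. In particular, the half-tiles that $\sigma(R)$ gains on the first half of a side are congruent to those it loses on the second half. So $\sigma(R)$ has the area of $\lambda R$, and $\sigma$ is a substitution.

Finally, the linear part of any symmetry of $R$ preserves $U$. By (P3), the dissection has all the symmetries of $\lambda R$. This proves part 3 of the theorem.

## 4. The symmetric tiling

The *star* $S$ consists of the $2n$ tiles $[0,1]u+[0,1]\zeta u$ with $u\in U$.

**Lemma 4.** *Every $\sigma(R)$ contains a translate of every tile and a translate of $S$.*

*Proof.* Let $c=(\frac12,\frac12)$ and $v\ne\pm u$. By the choice of $\theta$, the point $x=c+\theta y_{uv}$ is interior to $R$. It is a crossing with labels $u$ and $v$, because $q_u\cdot c$ and $q_v\cdot c$ are integers. This proves the first claim.

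Now let $v=\zeta u$. By (C), the line $\{q: q\cdot y_{uv}=1\}$ contains a side of the convex polygon with vertices $q_w$, $w\in U$. This polygon is symmetric about $0$, so $|q_w\cdot y_{uv}|\le1$ for all $w$. Hence
$$-1<-2\theta\le q_w\cdot\theta y_{uv}-\theta\le0 .$$
All the ceilings in (4) vanish, so $\Phi(x)=\Phi(c)$. Thus $\sigma(R)$ contains $\Phi(c)+[0,1]u+[0,1]\zeta u$ for every $u\in U$. ∎

This proves part 2 of the theorem, and shows that $S$ is a patch.

**Proof of part 1.** Each $\sigma(R)$ lies within distance $1$ of $\lambda R$. Suppose a patch $A$ covers the open disc of radius $\rho\ge1$ about $0$, and extend $A$ to a tiling. The other tiles of this tiling miss the disc, so their images miss the open disc of radius $\lambda\rho-1\ge3\rho$. Hence $\sigma(A)$ covers that larger disc. Since $S$ covers the unit disc, $\sigma^k(S)$ covers the open disc of radius $3^k$.

The patch $\sigma(S)$ is invariant under multiplication by $\zeta$, because $S$ is. It has $0$ as a vertex, because $0$ is a corner of the enlarged tiles. So it has an edge $[0,u]$, and by symmetry it has all $2n$ such edges. Its tiles at $0$ therefore form the star. That is, $S\subset\sigma(S)$.

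It follows that $S\subset\sigma(S)\subset\sigma^2(S)\subset\cdots$. The union
$$\mathcal T=\bigcup_{k\ge0}\sigma^k(S)$$
is a tiling of the whole plane, with $\zeta\mathcal T=\mathcal T$ and $\sigma(\mathcal T)=\mathcal T$.

Any patch $A$ of $\mathcal T$ lies in some $\sigma^k(S)$. By Lemma 4, a translate of $A$ lies in $\sigma^{k+1}(R)$ for **every** tile $R$. So $\mathcal T$ is a substitution tiling. Moreover, $\mathcal T=\sigma^{k+1}(\mathcal T)$ is a union of patches $\sigma^{k+1}(R)$, and these have bounded diameter. So a translate of $A$ occurs within bounded distance of every point. The theorem is proved. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

### Explicit constants

*Any integer $N\ge3n^4$ works, with $\theta=1/(\pi N)$.*

For $u,v,w$ as in (C), the value of $\det(q_v-q_u,\,q_w-q_u)$ before rounding is
$$N^2\det(a,b)\cdot\tfrac12|u-v|\,|v-w|\,|w-u|\ \ge\ N^2\cdot\frac2n\cdot\frac12\Big(\frac2n\Big)^3\ \ge\ 24N .$$
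The four entries of this determinant have absolute value at most $2N$, and rounding changes each by at most $2$. So the determinant changes by at most $16N+8<24N$, and (C) holds.

Each $\det(q_u,q_v)$ with $v\ne\pm u$ is a nonzero multiple of $4$. By Cramer's rule, the coordinates of $y_{uv}$ have absolute value at most $(N+1)/2$. So the stated $\theta$ is small enough.

Much smaller values can work. For $n=4$, condition (C) holds with $N=6$. Then $m$ takes the values $0,\pm4,\pm6$, and $\lambda=12+8\sqrt2$. Each enlarged side consists of $12$ unit edges and $8$ diagonals of squares.

### Nonperiodicity and linear recurrence

For $n\ge4$ the tiling $\mathcal T$ has no nonzero period: a shortest one $z$ would give the shorter period $\zeta z-z$.

The tiling is also linearly recurrent, as is stated for the tilings of [7]. Indeed, $\sigma^k(R)$ lies within distance $1+\lambda+\dots+\lambda^{k-1}<\lambda^k$ of $\lambda^kR$. So a patch $A\subset\mathcal T$ of diameter at most $\lambda^k$ lies in $\sigma^k(A')$ for a patch $A'\subset\mathcal T$ of diameter at most $7$. Up to translation there are finitely many such $A'$. By Section 4, there is an $r$ such that all of them occur in every $\sigma^r(R)$. Hence $A$ occurs in every $\sigma^{k+r}(R)$, and so within distance $4\lambda^{k+r}$ of every point.

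### Discrete planes

Let $e_1,e_\zeta,\dots,e_{\zeta^{n-1}}$ be the standard basis of $\mathbb R^n$, and put $e_{-u}=-e_u$. The *lift* $\hat z$ of a vertex $z$ of $\mathcal T$ is the sum of the $e_u$ over the edge vectors $u$ of a path from $0$ to $z$. It does not depend on the path, because the sum around each tile is $0$. The tiling is a *discrete plane* if the lifts stay within bounded distance of a two-dimensional plane.

**Proposition.** *For infinitely many $N$, the tiling $\mathcal T$ is a discrete plane.*

This recovers the existence of substitution discrete planes with $2n$-fold symmetry [5, 6]. The contraction argument at the end of the proof is the one used there.

*Proof.* By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $N$ for which every $N\cos(j\pi/n)$ is within $1/(4n)$ of an even integer. Take such an $N$ satisfying (C). Define linear maps of $\mathbb R^n$ by
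$$Me_a=\sum_{u\in U}m(u,a)\,e_u,\qquad \Pi e_a=\frac1n\sum_{u\in U}\langle u,a\rangle\,e_u .$$
The matrix of $\Pi$ has entries $\frac2n\cos\frac{(j-k)\pi}{n}$. So $\Pi$ is the orthogonal projection onto the plane $E$ spanned by $(\cos\frac{j\pi}n)_{0\le j<n}$ and $(\sin\frac{j\pi}n)_{0\le j<n}$.

The entries of $F=M-nN\Pi$ have absolute value at most $1/(2n)$, so $\|F\|\le\frac12$. Both $M$ and $\Pi$ are polynomials in the map $e_u\mapsto e_{\zeta u}$, so they commute. Thus $(I-\Pi)M=F(I-\Pi)$, which gives
$$\operatorname{dist}(M\xi,E)\le\tfrac12\operatorname{dist}(\xi,E)\qquad(\xi\in\mathbb R^n).$$

Let $[p,p+a]$ be an edge of $\mathcal T$. Follow the steps from $\lambda p$ to $\lambda(p+a)$, replacing each diagonal by two sides of its tile. The edge meets exactly $|m(u,a)|$ lines with label $u$, and each contributes the edge vector $\operatorname{sign}(m(u,a))\,u$ to this path. So the lifts of the ends of the path differ by $Me_a$. Hence $\widehat{\lambda z}=M\hat z$ for every vertex $z$.

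There is a constant $K$ such that, for every $R\in\mathcal T$, each vertex of $\sigma(R)$ is at most $K$ edges away from a corner of $\lambda R$. Let $d_k$ be the largest distance from $E$ of a lifted vertex of $\sigma^k(S)$. Then $d_{k+1}\le d_k/2+K$, so the $d_k$ are bounded. ∎
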